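# Chirality selection by a heat bath: the poles of helical absolute equilibria are dynamical thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The poles of chirally split absolute-equilibrium spectra have been proposed as a mechanism that selects and amplifies chirality in (magneto)fluid turbulence. We prove that they are exact thresholds of the nonlinear dynamics when the small scales are held in a heat bath and the large scales are left ideal. Before a pole is reached, the flow relaxes to absolute equilibrium at a stretched-exponential rate. At the pole and beyond it, where no equilibrium exists, the large-scale energy grows at least like a power of time, with a definite sign of helicity. At the pole, all but a logarithmic part of this energy lies in one chiral sector. For magnetohydrodynamics with ordinary viscosity and resistivity, the estimates are uniform in the Galerkin cutoff. For the purely helical Navier–Stokes equilibria, with finitely many modes of the opposite hand allowed, the cutoff can be removed altogether.

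## 1. Background, technique and main results

A helical Fourier mode, or *chiroid*, is either right- or left-handed. We ask when the nonlinear dynamics of a fluid turns a slight imbalance between the two hands at small scales into a nearly complete imbalance at large scales.

### 1.1. Helical turbulence and absolute equilibrium

Lee (1952) introduced absolute equilibria for truncated hydrodynamics (HD) and magnetohydrodynamics (MHD). Kraichnan (1973) and Frisch *et al.* (1975) added the helicities. Zhu, Yang & Zhu (2014, hereafter ZYZ) split the spectra into their two chiral sectors and observed that a positive pole belongs to only one sector. They proposed this as the origin of one-chiral-sector-dominated states (OCSDSs). They also suggested that a few left-handed "alien" modes in a right-handed flow can carry a condensate.

That calculation is static. It assumes that the equilibrium is approached, it needs a cutoff, and it stops just short of the pole, where the Gibbs weight ceases to be normalisable.

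Later equilibrium studies treat restricted ensembles (Herbert 2014) and extended MHD (Miloshevich, Lingam & Morrison 2017; Zhu 2017) in the same static way. The evidence from dynamics is mainly numerical. It includes the homochiral inverse cascade (Biferale, Musacchio & Toschi 2012) and the accumulation of energy in aliens (Sahoo & Biferale 2015). It also includes large scales that resemble an equilibrium maintained by the small ones (Dallas, Fauve & Alexakis 2015; Linkmann & Dallas 2016; Alexakis *et al.* 2026).

Three lines of rigorous work are closest to ours.

* Bedrossian & Liss (2022) and Bedrossian *et al.* (2024) construct stationary measures for partially damped quadratic systems of fixed dimension, under conditions on the undamped subspace or for generic coefficients. Földes, Glatt-Holtz & Herzog (2020) also find non-existence in a Lorenz model.
* Sznitman & Widmayer (2026) prove a condensation bound for a randomly stirred two-dimensional truncation.
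* Gräfner, Perkowski & Popat (2024) remove the cutoff in bilinear stochastic equations with a Gaussian invariant measure, including scaling-critical ones. Their hypotheses require every mode driven by the nonlinearity to be damped.

None of these results identifies the poles as thresholds or describes the evolution beyond them.

### 1.2. Helical representation

Fields are solenoidal, have zero mean and are $2\pi$-periodic, so $k=|\boldsymbol k|\ge1$. We expand them in unit vectors satisfying $\mathrm i\boldsymbol k\times\boldsymbol h_c=ck\boldsymbol h_c$, $c=\pm$ (Moses 1971; Waleffe 1992). Let $\mathcal P$ be the solenoidal projection and let $\boldsymbol B=\nabla\times\boldsymbol A$. There are three families of models.

*Electron MHD (EMHD)* is
$$\partial_t\boldsymbol B=-\nabla\times[(\nabla\times\boldsymbol B)\times\boldsymbol B].$$

*Single-fluid MHD* is
$$\partial_t\boldsymbol u=-\mathcal P\,\nabla\cdot(\boldsymbol{uu}-\boldsymbol{BB}),\qquad \partial_t\boldsymbol B=\nabla\times(\boldsymbol u\times\boldsymbol B).$$

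The *inertial models* have one or two species, of mass $m_s>0$ and charge $e_s$:
$$\partial_t\boldsymbol P_s=\mathcal P[\boldsymbol u_s\times(\nabla\times\boldsymbol P_s)],\qquad \boldsymbol P_s=m_s\boldsymbol u_s+e_s\boldsymbol A,\qquad -\nabla^2\boldsymbol A=\sum_s e_s\boldsymbol u_s .$$
They comprise HD ($m=1$, $e=0$), EMHD with electron inertia, and two-fluid MHD without displacement current. In Fourier space $\hat u=\mathsf M(k)\hat P$, where
$$\mathsf M=[\operatorname{diag}(m_s)+k^{-2}ee^{T}]^{-1}=\operatorname{diag}(1/m_s)+O(k^{-2}).$$

The energy $\mathcal E$ is the spatial mean of $B^2/2$, $(u^2+B^2)/2$ or $\sum_s\boldsymbol P_s\cdot\boldsymbol u_s/2$, respectively. The helicities $\mathcal H_M$, $\mathcal H_C$ and $\mathcal H_s$ are the means of $\boldsymbol A\cdot\boldsymbol B/2$, $\boldsymbol u\cdot\boldsymbol B/2$ and $\boldsymbol P_s\cdot\nabla\times\boldsymbol P_s/2$. Combine the invariants of a model into
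$$\Phi=\alpha\mathcal E+\sum\beta\mathcal H=\tfrac12\sum_{\boldsymbol k,c}\hat z^\dagger\,\mathsf G^c(k)\,\hat z,$$
where $\hat z$ lists the amplitudes of one chiroid. For the three families,
$$\mathsf G^c=\alpha+\frac{c\beta_M}{k},\qquad 
\mathsf G^c=\begin{pmatrix}\alpha&\beta_C/2\\ \beta_C/2&\alpha+c\beta_M/k\end{pmatrix},\qquad 
\mathsf G^c=\alpha\mathsf M+ck\operatorname{diag}(\beta_s).\tag{1.1}$$
The absolute equilibrium has covariance $(\mathsf G^c)^{-1}$. For EMHD, MHD and HD these are the spectra of ZYZ. The poles are the zeros of $\det\mathsf G^c$.

### 1.3. Truncated chiroids in contact with a bath

Fix an arbitrarily large $k_0$ and a cutoff $K$. All sets of chiroids below are invariant under $\boldsymbol k\to-\boldsymbol k$.

* The *ideal range* is any non-empty set of chiroids with $k\le k_0$. Its real coordinates are $x\in\mathbb R^d$.
* The *bath* contains all right-handed chiroids with $k_0<k\le K$, and any prescribed set of left-handed ones in that range.

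We require $\mathsf G^c>0$ **on the bath only**. A linear change of the amplitudes of each bath chiroid gives real coordinates $y$ in which
$$\Phi=\phi(x)+\tfrac12|y|^2 .$$
The quadratic form $\phi$ may have any signature.

With $z=(x,y)$, the truncated ideal equations are $\dot z_l=\sum_{m,n}T_{lmn}z_mz_n$, where $T_{lmn}=T_{lnm}$. We add damping and noise in fluctuation–dissipation balance, as in Forster, Nelson & Stephen (1977), but only on the bath:
$$\begin{aligned}\mathrm dx&=[\,b(x)+\ell(x,y)+Y(y)\,]\,\mathrm dt,\\ 
\mathrm dy_l&=\sum_{m,n}T_{lmn}z_mz_n\,\mathrm dt-\gamma_ly_l\,\mathrm dt+\sqrt{2\gamma_l}\,\mathrm dw_l,\qquad \gamma_l=\nu k_l^\theta .\end{aligned}\tag{1.2}$$
Here $b$, $\ell$ and $Y$ are the $xx$, $xy$ and $yy$ parts of the nonlinearity, and the $w_l$ are independent Brownian motions. We take any $\nu>0$ and $\theta\ge2$. The value $\theta=2$ gives ordinary viscosity and an equal resistivity. The ideal range is neither forced nor damped.

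Let $\mu$ be the product of $\mu_0=\mathrm e^{-\phi(x)}\mathrm dx$ and the standard Gaussian law of $y$. It has finite mass exactly when $\phi$ is positive definite. In that case we normalise it, and it is the absolute equilibrium.

In the following cases the bath may extend to arbitrarily large $K$, provided that $\mathsf G^c>0$ on all its chiroids.

| Case | Model | Bath | Damping |
|---|---|---|---|
| I | MHD with $2\alpha>\lvert\beta_C\rvert$, or an inertial model with $\alpha>0$ and all $\beta_s=0$ | one or both sectors | $\theta\ge2$ |
| II | inertial model with all $\beta_s>0$ | right-handed | $\theta\ge2$ |
| III | EMHD with $\alpha>0$ | one or both sectors | $\theta\ge7/2$ |

### 1.4. Results and plan

**Theorem 1 (threshold).** *There is a $K_0$, depending only on $k_0$ and the model, with the following property. Let $K\ge K_0$, and let the law of (1.2) have density $F_t$ with respect to $\mu$, with $F_0\le M$.*

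*(a) If $\phi$ is positive definite, then*
$$\|F_t-1\|_{L^2(\mu)}\le CM\exp(-\delta t^{1/7}).\tag{1.3}$$

*(b) If $\phi$ is not positive definite, fix $0<a<1/16$ and let $t\ge1$. Then*
$$|x|\ge t^{a}\quad\text{and}\quad \phi(x)\le(d+1)\log|x|\tag{1.4}$$
*hold throughout $[0,t]$, except during a fraction of that interval whose expectation is at most $C_{M,a}(t^{-a}+t^{a-1/16})$.*

*In cases I–III the positive constants $C$, $\delta$ and $C_{M,a}$ do not depend on $K$.*

For example, the bath may start in equilibrium while $x$ has an independent, bounded, compactly supported density. Thus $x$ may be arbitrarily weak and, when both sectors are retained, statistically mirror-symmetric. The bound $M$ is then independent of $K$.

In (a), every polynomial moment converges, and so do the spectra. In (b) we shall say that (1.4) holds *for most times*.

**Theorem 2 (removal of the cutoff).** *Suppose that $\phi$ is positive definite, and consider case II, case III, or case I with $\theta>3$. Along any increasing sequence of finite truncations exhausting the chiroids retained at $K=\infty$, the Markov semigroups of (1.2) converge strongly in $L^2(\mu)$, locally uniformly in time. No renormalisation is needed, and the limit is independent of the sequence. The limit is a Markov semigroup that preserves the untruncated absolute equilibrium and satisfies (1.3).*

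To place all the semigroups on one space, discarded bath modes are allowed to evolve under their linear damping and noise alone.

Section 2 derives the consequences for each model, and §3 compares them. The proofs are in Appendix A.

## 2. One-chiral-sector-dominated states as outcomes of the dynamics

In this section energies and helicities refer to the ideal range. Thus $\mathcal E$ is comparable to $|x|^2$, and (1.4) reads
$$\mathcal E\ge\delta t^{2a},\qquad \phi\le O(\log\mathcal E).$$

### 2.1. Pure magnetic fluid

Retain both sectors at all wavenumbers. Take $\beta_M<0<\alpha$ and $k_p=|\beta_M|/\alpha<k_0$. The equilibrium spectra are $U^c_M=[\alpha(1-ck_p/k)]^{-1}$, so the relative helicity of the bath distribution is
$$\frac{U_M^+-U_M^-}{U_M^++U_M^-}=\frac{k_p}{k}<\frac{k_p}{k_0}.\tag{2.1}$$
It can be made as small as we please by increasing $k_0$.

Let $\mathcal E_1^+$ be the energy of the right-handed modes with $k=1$. Then
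$$\phi=\alpha(\mathcal E-k_p\mathcal H_M),\qquad \mathcal H_M\le\mathcal E_1^++(\mathcal E-\mathcal E_1^+)/\sqrt2 .$$
Theorem 1 therefore gives three regimes.

1. If $k_p<1$, the spectra converge to $U_M^c$.
2. If $k_p=1$, then for most times $\mathcal E\ge\delta t^{2a}$ and
$$\mathcal E-\mathcal E_1^+=O(\log\mathcal E).\tag{2.2}$$
The large-scale field becomes asymptotically force-free and purely right-handed.
3. If $k_p>1$, the same growth bound holds, and for most times
$$\frac{\mathcal H_M}{\mathcal E}\ge\frac1{k_p}-o(1),\qquad \frac{\mathcal E_1^+}{\mathcal E}\ge\frac{\sqrt2-k_p}{(\sqrt2-1)k_p}-o(1).\tag{2.3}$$

Equations (2.1) and (2.2) express selection and amplification: an arbitrarily slight chiral bias in the bath produces complete chirality at the largest scale.

### 2.2. Pure neutral fluids

Here $\mathsf G^c=\alpha+c\beta k$. Take $\beta>0$ and a right-handed bath, which is case II. Ordinary viscosity suffices for both theorems.

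#### 2.2.1. Homochiral flow

Let the ideal range consist of all right-handed modes with $k\le k_0$.

For $\alpha>-\beta$ the flow relaxes to the purely helical equilibrium, with or without a cutoff. This includes the negative-temperature states $-\beta<\alpha<0$ of ZYZ.

For $-\beta k_0<\alpha\le-\beta$, energy accumulates without bound in the ideal range. At $\alpha=-\beta$, all but $O(\log\mathcal E)$ of it lies in the shell $k=1$ for most times.

#### 2.2.2. Aliens

Add to the ideal range any non-empty set of left-handed modes, with largest wavenumber $k_c$. One conjugate pair is enough. The threshold moves to $\alpha=\beta k_c$, and above this value the flow relaxes.

At the threshold, $\phi$ vanishes exactly on the aliens with $k=k_c$. For most times they hold all but $O(\log\mathcal E)$ of the growing energy.

For $0\le\alpha<\beta k_c$, the energies $\mathcal E^\pm$ of the two sectors satisfy, for most times,
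$$(\alpha+\beta)\,\mathcal E^+\le(\beta k_c-\alpha)\,\mathcal E^-+O(\log\mathcal E).\tag{2.4}$$

A purely right-handed bath thus builds a *left-handed* condensate. This establishes the alien condensation suggested by ZYZ as a property of the dynamics (1.2).

### 2.3. Magnetised fluids

#### 2.3.1. Single-fluid MHD

Retain both sectors and take $\beta_M<0$. Put
$$\alpha'=\alpha-\frac{\beta_C^2}{4\alpha}>0,\qquad k_p=\frac{|\beta_M|}{\alpha'}<k_0 .$$
Let $\mathcal E_M$ be the magnetic energy, and let $\mathcal E_*$ be the energy of the field $\boldsymbol u+\beta_C\boldsymbol B/(2\alpha)$. Completing the square gives
$$\phi=\alpha\mathcal E_*+\alpha'(\mathcal E_M-k_p\mathcal H_M).\tag{2.5}$$

Since $\mathcal H_M\le\mathcal E_M$, (1.4) implies $\mathcal E\le C\mathcal E_M+O(\log\mathcal E)$. The three regimes of §2.1 therefore hold for the magnetic energy. In particular, $k_p=1$ is the exact threshold for unbounded generation of large-scale magnetic field.

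At the threshold we also have $\mathcal E_*=O(\log\mathcal E)$. The ideal range is then asymptotic, in relative energy, to the states
$$\nabla\times\boldsymbol B=\boldsymbol B,\qquad \boldsymbol u=-\frac{\beta_C}{2\alpha}\boldsymbol B .$$
Aligned condensates are familiar from equilibrium theory (Stribling & Matthaeus 1990). Here they are reached by the nonlinear evolution, with ordinary viscosity and resistivity and with bounds independent of $K$.

#### 2.3.2. Electron inertia and two-fluid MHD

For the inertial models, the threshold is reached when $\phi$ is non-negative and $\mathsf G^c$ becomes singular on an ideal chiroid. By (1.4), $x/|x|$ then approaches $\ker\phi$ for most times. The fields in this kernel satisfy
$$\alpha\boldsymbol u_s+\beta_s\nabla\times\boldsymbol P_s=0,$$
so each species flows along its own generalised vorticity. In case II the estimates are uniform in $K$.

With both sectors in the bath, the cutoff matters. For EMHD with skin depth $d_e$,
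$$\mathsf G^c=\mathsf M\,[\alpha+c\beta(k^{-1}+d_e^2k)].$$
Retain all chiroids, and let $K$ be the largest retained wavenumber. The function $k^{-1}+d_e^2k$ is convex. Hence a positive bath is compatible with regime (b) exactly when this function is larger at $k=1$ than at $k=K$, that is, when $K<d_e^{-2}$.

## 3. Further discussion

### 3.1. Comparison of the models

The threshold is generic. Its proof uses the conservation laws and the fact that bath stresses can drive every ideal direction.

The models differ in whether a positive bath can reach the threshold. In HD, a bath containing both sectors forces $\alpha>|\beta|k_0$, so only relaxation is possible. This agrees with Kraichnan's argument against an inverse cascade. In MHD and inertia-free EMHD, the helical term in (1.1) decreases with $k$. An almost mirror-symmetric bath can then lie at or beyond the large-scale threshold.

The models also differ at infinite cutoff. A helical HD bath has variance of order $1/k$, which makes ordinary viscosity just sufficient in the estimates behind Theorem 2. For MHD with ordinary viscosity, the bound on the bath coupling diverges with $K$. The eddy noise acting on the ideal range diverges at the same rate, and this keeps Theorem 1 uniform.

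### 3.2. Limitations and prospects

The results concern (1.2). They do not prove ergodicity of an isolated truncation, and they do not cover a general non-thermal forcing or the displacement current. The constants depend on $k_0$, and the exponents $1/7$ and $1/16$ are not claimed to be sharp.

Complete chirality is proved at the threshold. Strictly beyond it we obtain unbounded growth with the quantitative dominance (2.3) and (2.4). Whether the remaining fraction also vanishes is left open.

## Appendix A. Proofs

The space–time Poincaré method comes from Albritton *et al.* (2024) and Cao, Lu & Wang (2023). Weak Poincaré inequalities were used for subexponential hypocoercive decay by Grothaus & Wang (2019) and Brigati *et al.* (2024). The Hermite-degree estimates follow Sethuraman, Varadhan & Yau (2000), Gubinelli & Perkowski (2020) and Gräfner *et al.* (2024).

The new steps are a test function built from the eddy stress, which gives a local inequality uniform in $K$, and the use of that inequality when $\mu$ has infinite mass. Below, $C$ and $\delta$ are positive constants, independent of $K$ in cases I–III unless stated otherwise.

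### A.1. Conservation laws and the density equation

Each nonlinearity is the projection or curl of a sum of cross products of transverse fields. Collinear triads therefore do not interact. Thus $T_{lmn}\ne0$ requires three distinct indices with $\pm\boldsymbol k_l\pm\boldsymbol k_m\pm\boldsymbol k_n=0$, and any two indices leave boundedly many choices for the third.

The invariants are diagonal in the chiroids, so every truncation conserves $\mathcal E$ and $\Phi$. It also preserves phase volume. Hence
$$\mathcal A=\sum T_{lmn}z_mz_n\,\partial/\partial z_l$$
is antisymmetric in $L^2(\mu)$.

For bath indices put $\partial_l=\partial/\partial y_l$ and $\partial_l^*=y_l-\partial_l$. The generator of (1.2) is $\mathcal S+\mathcal A$, with $\mathcal S=-\sum\gamma_l\partial_l^*\partial_l$. The operator $N=\sum\partial_l^*\partial_l$ measures Hermite degree. It commutes with $\mathcal S$, and $N\le-\mathcal S/\nu$.

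Let $\langle\cdot\rangle$ denote the Gaussian average in $y$, and set
$$|F|_0^2=\langle F^2\rangle,\qquad |F|_1^2=\sum\gamma_l|\partial_lF|_0^2 .$$
Let $\mathcal V$ be the space with squared norm $|F|_0^2+|F|_1^2$, and let $\mathcal V'$ be its dual. Then $|F-\langle F\rangle|_{\mathcal V}\le C|F|_1$. Integrating $|F|_0^2$ and $|F|_1^2$ against $\mu_0$ defines $\|F\|^2$ and $\|F\|_1^2$. The pairing in $L^2(\mu)$ is $(\cdot,\cdot)$.

For a bounded $W(x)\ge0$, define a weighted density by
$$(F_t,g)=\mathbb E\Big[g(z_t)\exp\int_0^tW(x_{t'})\,\mathrm dt'\Big].$$
It solves $\partial_tF=(\mathcal S-\mathcal A+W)F$ weakly, and
$$0\le F_t\le M\mathrm e^{t\sup W},\qquad 
\|F_{t_2}\|^2+2\int_{t_1}^{t_2}\|F\|_1^2\le\|F_{t_1}\|^2+2\int_{t_1}^{t_2}(WF,F).\tag{A1}$$

To justify this at finite $K$, multiply the quadratic vector field by a smooth cutoff function of the total energy. The resulting field has compact support and still preserves $\mu$. For it, (A1) is the usual maximum principle and energy estimate.

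Since $\mathcal A\mathcal E=0$ and $\mathcal S\mathcal E\le C_K(1+\mathcal E)$, there is no explosion. As the energy cutoff is removed, the modified and original processes agree on $[0,t]$ with probability tending to one. Their densities converge in $L^1$, and hence in $L^2$ by the uniform bound. Lower semicontinuity gives (A1).

### A.2. Triad coefficients and eddy noise

Define
$$\Theta=1+\sup_l k_l^{-\theta}\sum_{m,n}\frac{T_{lmn}^2}{k_m^\theta+k_n^\theta},\qquad \Gamma_{ij}=\langle Y_i(-\mathcal S)^{-1}Y_j\rangle .$$
Each $Y_j$ has Hermite degree two. The matrix $\Gamma$ is the Green–Kubo covariance of the bath stresses under the linear bath dynamics.

**Lemma 1.** *For $K\ge K_0$ we have $\Gamma\ge\delta\Theta\,\mathrm{Id}$. In the cases of Theorem 2, $\Theta$ is bounded independently of $K$.*

*Proof.* Consider a triad $\boldsymbol p+\boldsymbol p'=\boldsymbol k$. In the physical amplitudes, its coefficient in the equation for $\boldsymbol k$ is $O(k^\rho)$, with $\rho=2$ for EMHD and $\rho=1$ otherwise.

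For EMHD and MHD this follows from the divergence form of the equations. In an inertial model, the part $\boldsymbol P_s/m_s$ of $\boldsymbol u_s$ also gives a divergence. The remainder contributes $O(p'/p^2+p/p'^2)=O(k)$.

On the bath, the eigenvalues of $\mathsf G^c$ are comparable to $k^\sigma$, where $\sigma=1$ in case II and $\sigma=0$ in cases I and III. The finitely many ideal modes affect only constants. Therefore
$$T_{lmn}^2\le Ck_l^{2\rho+\sigma}(k_mk_n)^{-\sigma}.$$
In case I, since $\theta\ge2$, this gives
$$\Theta\le C\sum_{1\le|\boldsymbol p|\le K}p^{-\theta},\tag{A2}$$
which is bounded for $\theta>3$.

In cases II and III we have $\theta+2\sigma>3$. Take $p\le p'$ by symmetry, so that $p'\ge k/2$, and split the sum at $p=k$. This gives
$$\sum_{\boldsymbol p+\boldsymbol p'=\boldsymbol k}\frac{(pp')^{-\sigma}}{p^\theta+p'^\theta}\le Ck^{3-2\sigma-\theta}.$$
Hence $\Theta\le C\sup_{k\ge1} k^{2\rho+3-\sigma-2\theta}\le C$.

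For the lower bound, fix an ideal wavevector $\boldsymbol k$. Let $\boldsymbol p=p\boldsymbol n$ and $\boldsymbol p'=\boldsymbol k-\boldsymbol p$ carry right-handed bath modes, with $|\boldsymbol n|=1$. As $p\to\infty$, uniformly in $\boldsymbol n$,
$$p'-p=-\boldsymbol k\cdot\boldsymbol n+O(1/p),\qquad \boldsymbol h_+(\boldsymbol p)\times\boldsymbol h_+(\boldsymbol p')=\mathrm e^{\mathrm i\vartheta}\boldsymbol n+O(1/p)$$
for some phase $\vartheta$. Up to a phase, a fixed non-zero factor and an error $O(1/p)$, the following monomials have the coefficients shown, before projection.

| Monomial | Equation | Coefficient |
|---|---|---|
| $\hat P_s\hat P_s$, or $\hat u\hat u$ in MHD | $\boldsymbol P_s$, or $\boldsymbol u$ | $(\boldsymbol k\cdot\boldsymbol n)\boldsymbol n$ |
| $\hat u\hat B$ in MHD | $\boldsymbol B$ | $\boldsymbol k\times\boldsymbol n$ |
| $\hat B\hat B$ in EMHD | $\boldsymbol B$ | $(\boldsymbol k\cdot\boldsymbol n)\,\boldsymbol k\times\boldsymbol n$ |

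Each listed monomial occurs only in the indicated equation.

A vector $\xi\in\mathbb R^d$ specifies a complex transverse vector $\hat{\boldsymbol\xi}$ for each field and each ideal $\boldsymbol k$. If $\hat{\boldsymbol\xi}\neq0$, its pairing with any coefficient in the table is a non-zero homogeneous polynomial in $\boldsymbol n$. By compactness, the mean square of this polynomial on the sphere is at least $\delta|\hat{\boldsymbol\xi}|^2$.

Riemann sums now show that the squared coefficients of $\xi\cdot Y$, summed over a shell $P<p\le2P$, are at least $\delta P^3|\xi|^2$ for $P\ge P_0$. Here $P_0\ge2k_0$ depends only on $k_0$ and the model.

Passing to the coordinates $y$ multiplies this sum by at least $\delta P^{-2\sigma}$. Distinct monomials in $y$ are orthogonal eigenfunctions of $\mathcal S$. Each dyadic shell with $P\ge P_0$ and $2P+k_0\le K$ therefore contributes at least
$$\delta P^{3-2\sigma-\theta}|\xi|^2$$
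to $\xi\cdot\Gamma\xi$.

Take $K_0=2P_0+k_0$. In case I the sum over shells is comparable to the right side of (A2). In cases II and III one shell suffices. For any other fixed $K\ge K_0$, one shell gives $\Gamma>0$, which is all that is needed. ∎

Set
$$\tau=\Theta^{-1/2}\le1,\qquad Z=\Gamma^{-1}(-\mathcal S)^{-1}Y .$$
The components of $Z$ have Hermite degree two, and $|Z_j|_1^2=(\Gamma^{-1})_{jj}$. Thus
$$\langle Y_iZ_j\rangle=\delta_{ij},\qquad |Z_j|_{\mathcal V}\le C\tau .\tag{A3}$$

### A.3. Bounds on the nonlinearity

Write $\mathcal A=\mathcal A'+\mathcal A''$, where $\mathcal A''$ contains the triads lying wholly in the bath. Both parts are antisymmetric.

**Lemma 2.**

*(i) We have $\mathcal A'=\sum_j\mathcal K_j(x)\,\partial/\partial x_j+\mathcal K_0(x)$. The $\mathcal K$'s are polynomials in $x$ of degree at most two, whose coefficients are operators $\mathcal V\to\mathcal V'$ of norm at most $C/\tau$.*

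*(ii) We have $\mathcal A''=\mathcal A_+-\mathcal A_+^*$, where $\mathcal A_+$ raises Hermite degree by one and*
$$|\langle G\,\mathcal A_+F\rangle|\le C\tau^{-1}|N^{1/2}G|_1|F|_1 .$$

*Proof.* We use
$$\sum_{m,n}(\gamma_m+\gamma_n)|\partial_m\partial_nG|_0^2\le2|N^{1/2}G|_1^2.\tag{A4}$$

(i) Triads with at least two ideal legs involve a fixed finite set of modes, and their bounds are immediate. The remaining coefficients are
$$Y_j=\sum_{m,n} T_{jmn}(\partial_m^*\partial_n^*+2\partial_m^*\partial_n+\partial_m\partial_n),\qquad 2\sum_{l,m} T_{ljm}(\partial_m^*\partial_l+\partial_m\partial_l),$$
where $j$ is an ideal index.

Let $F$ and $G$ have degrees $r$ and $r+2$. Cauchy–Schwarz and (A4) bound the matrix element of the first term of $Y_j$ by
$$C\tau^{-1}(r+2)^{1/2}|F|_0|G|_1\le C\tau^{-1}|F|_{\mathcal V}|G|_{\mathcal V}.$$
Summing over the orthogonal degrees gives the operator bound. The third term of $Y_j$ is the adjoint of the first.

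In both terms of type $\partial_m^*\partial_n$, the coefficients are at most $C\tau^{-1}(\gamma_m\gamma_n)^{1/2}$, by the definition of $\Theta$. Each index has boundedly many partners, so Cauchy–Schwarz again gives the bound.

Finally, the terms linear in $x$ in $\mathcal A\Phi=0$ give
$$2\sum_{l,m}T_{ljm}y_ly_m=-\sum_i\frac{\partial^2\phi}{\partial x_i\partial x_j}Y_i .$$
So the last term, $2\sum T_{ljm}\partial_m\partial_l$, is a fixed linear combination of operators already estimated.

(ii) For bath indices, conservation of $|y|^2$ gives $T_{lmn}+T_{mnl}+T_{nlm}=0$. Substitute $y=\partial+\partial^*$ in $\mathcal A''$. The term with three derivatives cancels, and the rest is $\mathcal A_+-\mathcal A_+^*$ with
$$\mathcal A_+=\sum T_{lmn}\partial_m^*\partial_n^*\partial_l .$$
Each pair $(m,n)$ has boundedly many partners $l$. Hence
$$|\langle G\,\mathcal A_+F\rangle|^2\le C\sum_{m,n}(\gamma_m+\gamma_n)|\partial_m\partial_nG|_0^2\ \sum_l|\partial_lF|_0^2\sum_{m,n}\frac{T_{lmn}^2}{\gamma_m+\gamma_n}.$$
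Now use (A4) and the definition of $\Theta$. ∎

### A.4. A space–time Poincaré inequality

Let $\mathbb B_L=\{x:|x|\le L\}$. The next lemma holds for either sign of $\phi$.

**Lemma 3.** *Let $F$ be as in (A1), let $I$ be a time interval of length $\tau$, and let $L\ge1$. There is a smooth function $\bar f(x)$, with $0\le\bar f\le\sup_I F$, such that*
$$\int_I\|1_{\mathbb B_L}(F-\bar f)\|^2\mathrm dt+\frac{\tau}{L^2}\int_{\mathbb B_L}|\nabla\bar f|^2\mathrm d\mu_0\le CL^{10}\mathcal D,\tag{A5}$$
*where $\mathcal D=\int_I(\|F\|_1^2+\|WF\|^2)\,\mathrm dt$.*

*Proof.* Put $f=\langle F\rangle$ and $D=|F|_1^2+W^2|F|_0^2$. Consider a cylinder
$$\Omega=I\times\{|x-x_0|<2/L\},\qquad |x_0|\le L .$$
Let $f_\Omega$ be the Lebesgue mean of $f$ on $\Omega$, and set $h=f-f_\Omega$. In this proof $\|\cdot\|_\Omega$ is the Lebesgue $L^2$ norm on $\Omega$.

On a bounded Lipschitz domain, every mean-zero $L^2$ function is the divergence of an $H_0^1$ vector field, with a bound on its norm (Bogovskiĭ 1979). Apply this on the unit cylinder and rescale. We obtain $(U_0,U)\in H_0^1(\Omega)$ with $\partial_tU_0+\nabla\cdot U=h$ and
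$$\|\partial_tU_0\|_\Omega+\frac{\|U_0\|_\Omega}{\tau}+\frac{\|\nabla U_0\|_\Omega}{\tau L}+L\|U\|_\Omega+\tau L\|\partial_tU\|_\Omega+\|\nabla U\|_\Omega\le C\|h\|_\Omega .$$

Define
$$\psi=U_0+(U-U_0b)\cdot Z,\qquad \varrho=\mathrm e^{-\phi}(\partial_t+\mathcal S+\mathcal A)(\mathrm e^{\phi}\psi).$$
By (A3) and orthogonality of Hermite degrees,
$$\langle\psi\rangle=U_0,\qquad \langle(b+\ell+Y)\psi\rangle=U .$$
Test against a function of $x$ alone and use the antisymmetry of $\mathcal A$. This gives $\mathrm e^{-\phi}\langle\mathcal A(\mathrm e^\phi\psi)\rangle=\nabla\cdot U$, and consequently
$$\langle\varrho\rangle=\partial_tU_0+\nabla\cdot U=h .$$

On $\Omega$ we have $|b|\le CL^2$ and $|\nabla b|+|\nabla\phi|\le CL$. By (A3), the norms of $\psi$, $\nabla_x\psi$ and $\partial_t\psi$ in $L^2(\Omega;\mathcal V)$ are therefore at most
$$C\tau L^2\|h\|_\Omega,\qquad C\tau L^3\|h\|_\Omega,\qquad CL^2\|h\|_\Omega ,$$
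respectively. Since $\psi$ has degree at most two in $y$, Lemma 2 gives
$$\|\varrho\|_{L^2(\Omega;\mathcal V')}\le CL^5\|h\|_\Omega .$$
The factors $\tau$ and $1/\tau$ cancel here, which is the source of the uniformity in $K$.

Use $\mathrm e^\phi\psi$ as a test function in the equation for $F$. This gives $\int_\Omega\langle F(\varrho+W\psi)\rangle=0$, so
$$\|h\|_\Omega^2=\int_\Omega fh=-\int_\Omega\langle(F-f)\varrho+WF\psi\rangle\le CL^5\|h\|_\Omega\Big(\int_\Omega D\Big)^{1/2}.$$
Thus
$$\int_\Omega|f-f_\Omega|^2\le CL^{10}\int_\Omega D.\tag{A6}$$

Define $\bar f$ by averaging $f$ over $I$ and convolving in $x$ with a smooth probability kernel of radius $1/L$. For $|x-x_0|\le1/L$,
$$|\bar f-f_\Omega|^2+L^{-2}|\nabla\bar f|^2\le\frac{C}{|\Omega|}\int_\Omega|f-f_\Omega|^2 .$$
Combine this with (A6) and $|F-f|_0^2\le CD$.

The weight $\mathrm e^{-\phi}$ varies by a bounded factor on each cylinder. Cover $\mathbb B_L$ by balls of radius $1/L$ whose doubles have bounded overlap, and sum with this weight. The result is (A5). ∎

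### A.5. Relaxation: proof of Theorem 1(a)

Take $W=0$ and put $v(t)=\|F_t-1\|^2$. By (A1), $v$ is non-increasing, and on $I=[t,t+\tau]$ we have $\mathcal D\le v(t)-v(t+\tau)$.

A Gaussian measure restricted to a convex set satisfies the Poincaré inequality with a constant bounded independently of the set (Brascamp & Lieb 1976). Apply this to $\bar f$ on $\mathbb B_L$. With (A5), it yields a number $\lambda\in[0,M]$ such that
$$\int_I\|1_{\mathbb B_L}(F-\lambda)\|^2\le CL^{12}\mathcal D .$$

Since $F$ has mean one, $v\le\|F-\lambda\|^2$. Outside $\mathbb B_L$ use $|F-\lambda|\le M$ and the Gaussian tail. Then
$$\tau\,v(t+\tau)\le CL^{12}[v(t)-v(t+\tau)]+C\tau M^2\mathrm e^{-\delta L^2}.$$
Iteration gives
$$v(t)\le CM^2\big(\mathrm e^{-\delta t/L^{12}}+\mathrm e^{-\delta L^2}\big),$$
with constants independent of $\tau$. The choice $L=\max(1,t^{1/14})$ proves (1.3). ∎

### A.6. Growth and selection: proof of Theorem 1(b)

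Let $\eta$ be a unit eigenvector of $\phi$ with non-positive eigenvalue, and let $1\le R\le L$. If $x\cdot\eta\ge0$ and $r\ge0$, then $\mathrm e^{-\phi(x)}\le\mathrm e^{-\phi(x+r\eta)}$. Also,
$$\bar f(x)^2\le\frac2L\int_0^L\bar f(x+r\eta)^2\,\mathrm dr+2L\int_0^L|\nabla\bar f(x+r\eta)|^2\,\mathrm dr .$$
Integrate this over the half of $\mathbb B_R$ where $x\cdot\eta\ge0$. A given point $x+r\eta$ arises from a set of $r$ of length at most $R$. Treat the other half with $-\eta$. We obtain
$$\int_{\mathbb B_R}\bar f^2\,\mathrm d\mu_0\le\frac{2R}{L}\int_{\mathbb B_{2L}}\bar f^2\,\mathrm d\mu_0+2RL\int_{\mathbb B_{2L}}|\nabla\bar f|^2\,\mathrm d\mu_0 .$$

Lemma 3, with radius $2L$, now gives
$$J:=\int_I\|1_{\mathbb B_R}F\|^2\le C\frac RL\int_I\|F\|^2+\Lambda\mathcal D,\qquad \Lambda=CRL^{13}\ge1.\tag{A7}$$
The constants do not depend on $W$.

Choose $W=\kappa1_{\mathbb B_R}$ with $\kappa=1/(2\Lambda)$. Then $\mathcal D=\int_I\|F\|_1^2+\kappa^2J$, and the term $\Lambda\kappa^2J$ can be absorbed on the left of (A7). Thus
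$$\kappa J\le C\kappa\frac RL\int_I\|F\|^2+\int_I\|F\|_1^2 .$$
Insert this in (A1). The dissipation terms cancel. Since $\|F_{t'}\|^2\le\mathrm e^{2\kappa\tau}\|F_t\|^2$ for $t'\in I=[t,t+\tau]$, we find
$$\|F_{t+\tau}\|^2\le(1+C\kappa\tau R/L)\|F_t\|^2 .$$
As $\|F_0\|^2\le M$, it follows that
$$\|F_t\|^2\le CM\exp(C\kappa Rt/L).\tag{A8}$$

Let $\mathcal O_t$ be the time that $x$ spends in $\mathbb B_R$ up to time $t$. Use the definition of the weighted density, then Cauchy–Schwarz, (A8) and $\mu_0(\mathbb B_R)\le\mathrm e^{CR^2}$:
$$\mathbb E\,\mathrm e^{\kappa\mathcal O_t}=1+\kappa\int_0^t(F_{t'},1_{\mathbb B_R})\,\mathrm dt'\le1+Ct\sqrt M\exp(CR^2+C\kappa Rt/L).$$
Jensen's inequality gives
$$\frac{\mathbb E\,\mathcal O_t}{t}\le C\frac RL+\frac{CRL^{13}}{t}\big[R^2+\log(2+t)+\log(2+M)\big].$$
With $R=t^a$ and $L=t^{1/16}$, the right side is at most $C_{M,a}t^{a-1/16}$. This controls the first condition in (1.4).

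For the second, return to $W=0$, so that $F_{t'}\le M$. At every time,
$$\mathbb P\{|x|\ge R,\ \phi(x)>(d+1)\log|x|\}\le M\int_{|x|\ge R}|x|^{-d-1}\,\mathrm dx\le CM/R .$$
Adding the two estimates completes the proof. ∎

### A.7. The infinite system: proof of Theorem 2

Now $\Theta<\infty$ at $K=\infty$. Lemma 2 therefore holds for the infinite system, and uniformly for all its truncations.

Let $\mathbf V=L^2(\mu_0;\mathcal V)$. Let $\mathcal C$ consist of finite sums of products of a $C_c^\infty$ function of $x$ and a polynomial in finitely many $y_l$. For $F\in\mathbf V$, define $\mathcal AF$ weakly by
$$(\mathcal AF,g)=-(F,\mathcal Ag),\qquad g\in\mathcal C .$$

**Lemma 4.** *If $F\in\mathbf V$ and $\mathcal AF\in\mathbf V'$, then $(\mathcal AF,F)=0$.*

*Proof. Step 1.* Suppose that $F$ has compact support in $x$ and that $\nabla_xF\in\mathbf V$. By Lemma 2(i) and approximation from $\mathcal C$, we have $\mathcal A'F\in\mathbf V'$ and $(\mathcal A'F,F)=0$. Hence $\mathcal A''F\in\mathbf V'$.

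Let $\zeta_r=\zeta(N/r)$, where $\zeta$ is a Lipschitz function equal to one on $[0,1]$ and zero on $[2,\infty)$. Antisymmetry on bounded degrees gives
$$(\mathcal A''F,\zeta_r^2F)=-(F,[\mathcal A'',\zeta_r]\zeta_rF).$$
The cutoff changes by $O(1/r)$ between adjacent degrees. By Lemma 2(ii), the right side is $O(r^{-1/2})\|F\|_{\mathbf V}^2$. Let $r\to\infty$.

*Step 2.* Suppose only that $F$ has compact support in $x$. A mollifier $\mathcal J_\epsilon$ in $x$ commutes with $\mathcal A''$.

Friedrichs' (1944) lemma says that, for a Lipschitz function $q$ and an $L^2$ function $F$,
$$q\,\partial_{x_j}\mathcal J_\epsilon F-\mathcal J_\epsilon(q\,\partial_{x_j}F)\to0\quad\text{in }L^2 .$$
It holds with the same proof for Hilbert-space-valued $F$. By Lemma 2(i), it gives $[\mathcal A',\mathcal J_\epsilon]F\to0$ in $\mathbf V'$. Apply Step 1 to $\mathcal J_\epsilon F$ and let $\epsilon\to0$.

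*Step 3.* For general $F$, let $\mathcal E_0(x)$ be the energy of the ideal range. Put $\chi_R=\chi(\mathcal E_0/R^2)$, where $\chi$ is a smooth cutoff equal to one near zero. Since $b\cdot\nabla\mathcal E_0=0$,
$$\mathcal A\chi_R=R^{-2}\chi'\,\nabla\mathcal E_0\cdot(\ell+Y).$$
As a multiplication operator $\mathcal V\to\mathcal V'$, this is bounded uniformly in $x$ and $R\ge1$. It is supported where $|x|\ge\delta R$.

Step 2, applied to $\chi_RF$, gives
$$(\mathcal AF,\chi_R^2F)=-((\mathcal A\chi_R)F,\chi_RF).$$
The right side tends to zero as $R\to\infty$. ∎

For $\lambda>0$ and $h\in L^2(\mu)$, Lemma 4 shows that every weak solution $F\in\mathbf V$ of $(\lambda-\mathcal S-\mathcal A)F=h$ satisfies
$$\lambda\|F\|^2+\|F\|_1^2=(h,F).\tag{A9}$$
In particular, there is at most one such solution.

Let $\mathcal A_n$ be the truncated operators, and put $F_n=(\lambda-\mathcal S-\mathcal A_n)^{-1}h$. The energy estimate for the truncated semigroups places $F_n$ in $\mathbf V$. Lemma 4 also applies to $\mathcal A_n$, so $F_n$ satisfies (A9) and the sequence is bounded in $\mathbf V$.

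For $g\in\mathcal C$, only finitely many indices $l$ occur in $\mathcal Ag$. The omitted terms are tails of the convergent series defining $\Theta$, so $\mathcal A_ng\to\mathcal Ag$ in $\mathbf V'$.

Every weak limit point of $(F_n)$ is therefore the unique weak solution $F$. By (A9) the norms converge too, and the convergence is strong.

The same argument with $-\mathcal A$ applies to the adjoint resolvents. Their limit is injective, because a zero solution has zero data. Hence the limiting resolvent has dense range.

The Trotter–Kato theorem states that contraction semigroups converge strongly, locally uniformly in time, if their resolvents converge strongly to an operator with dense range (Engel & Nagel 2000, §III.4). It applies here to the semigroups and to their adjoints. Positivity, preservation of constants and invariance of $\mu$ pass to the limit. Uniqueness of $F$ makes the limit independent of the truncations.

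Finally, approximate a bounded initial density by its conditional expectations on the modes with $k\le K$. These have the same bound $M$ and converge in $L^2(\mu)$. The uniform estimate (1.3) passes to the limit. ∎
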